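\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Topt}{T_{\mathrm{opt}}}

\begin{document}
\title{Round-Optimal Scheduling of Distributed Algorithms\\ with Private Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast many distributed algorithms can be run together in an $n$-node \textsf{CONGEST} network, when each takes at most $D$ rounds alone and together they send at most $C$ messages over any link. The best known bounds, due to Ghaffari (PODC 2015), are $\Omega(C+D\log n/\log\log n)$ and $O(C+D\log n)$, the latter after $O(D\log^2 n)$ rounds of pre-computation. In this paper we close the gap. For $D\le\sqrt n$ and polynomially bounded $C$, the worst-case number of rounds is
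\[
\Theta\Big(\min\Big\{CD,\; C+\frac{D\log n}{\log\big(2+(D\log n)/C\big)}\Big\}\Big).
\]
In particular, no bound of the form $O(C+D\cdot o(\log n))$ is possible. Our lower bound is information-theoretic: it holds on a star against every protocol, including those that code across the algorithms or discard them altogether. The matching upper bound is attained by a black-box scheduler that uses only private coins, and it includes all pre-computation. Technically, we observe that the nodes need not agree on the starting time of an algorithm. It is enough that neighbours agree to within one step, and we show how to sample such starting times locally.
\end{abstract}

\section{Introduction}\label{sec:intro}
The task of executing several distributed algorithms at once over the same bandwidth-limited links is known as \emph{distributed algorithm scheduling}. It arises whenever independent applications share a network, and also inside single algorithms that launch many searches or broadcasts in parallel \cite{CCDGL,DPPPR}. Two parameters govern the problem. The \emph{dilation} $D$ is the longest running time of an individual algorithm, and the \emph{congestion} $C$ is the largest total number of messages that the algorithms send over one link.

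The problem has been studied at several levels of generality. When every algorithm forwards one packet along a fixed path, Leighton, Maggs and Rao \cite{LMR} show that $O(C+D)$ rounds suffice. They also introduce the method of \emph{random delays}, in which each packet starts at a random time. For multicasts along fixed trees, the authors of \cite{HHW} obtain schedules of length $O(C+D+\log^2 n)$. The general problem was posed by Ghaffari \cite{Gha}. He proves that some instances admit no schedule shorter than $\Omega(C+D\log n/\log\log n)$. He also gives a scheduler with private coins that takes $O(C+D\log n)$ rounds, after $O(D\log^2 n)$ rounds of pre-computation. To our knowledge these remain the best bounds (see, e.g., \cite{CMP,DPPPR}). They leave three questions. First, the two bounds differ by a factor of $\log\log n$. Second, the pre-computation can take a factor of $\log n$ longer than the schedule. Third, the lower bound concerns schedules, which deliver the algorithms' own messages. This is a real restriction, since network coding can shorten completion times by a polylogarithmic factor even for unicast sessions \cite{HWZ}.

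In this paper we answer all three questions. Our main technical contributions are as follows.
\begin{itemize}
\item We determine the worst-case number of rounds up to a constant factor, as a function of $C$, $D\le\sqrt n$ and $n$. It follows that $O(C+Df(n))$ rounds always suffice if and only if $f(n)=\Omega(\log n)$.
\item We prove the lower bound for arbitrary protocols, with shared coins and full knowledge of the network and of the algorithms. Thus coding does not help in the worst case.
\item We give a black-box scheduler that attains the bound with private coins, pre-computation included. In particular, the total time with private coins improves from $O(C+D\log^2n)$ to $O(C+D\log n)$.
\end{itemize}

Several ingredients come from earlier work. The use of $\Theta(\log n)$ independent clusterings, with randomness shared inside each cluster and a skewed distribution of delays, is due to \cite{Gha}. That scheduler needs clusters containing balls of radius $D$. Ours lets the delays vary from node to node, so that smaller clusters suffice, and it builds all the clusterings at once. The clusterings are those of \cite{MPX,MPVX}, and our short seeds come from Newman's sampling argument \cite{New}. With shared coins, the upper bound would follow simply by tuning the parameters of the random-delay method. In the lower bound, the idea that some rarely overloaded link holds up every step is from \cite{Gha}. A related pointer-chasing task on a star is used for noisy channels in \cite{BEGH}. The repetition argument in Lemma~\ref{lem:window} adapts the multi-instance method of \cite{IK,CGLQ}.

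Section~\ref{sec:model} describes the model. Section~\ref{sec:char} defines the optimal completion time, proves the lower bound and states the characterization. Section~\ref{sec:policy} describes our scheduler, assuming that a cluster can share a long random string for free. Section~\ref{sec:seeds} removes this assumption, and Section~\ref{sec:concl} concludes the paper. The longer proofs are in the Appendix.

\section{Network Model}\label{sec:model}
We work in the \textsf{CONGEST} model \cite{Pel}. The network is a connected undirected graph $G=(V,E)$ on $n$ nodes with distinct $O(\log n)$-bit identifiers. Time is divided into synchronous rounds. In each round, a node may send $O(\log n)$ bits to each neighbour. Local computation is not charged. When constants matter, we say that a protocol has \emph{bandwidth} $\beta$ if each of its messages, silence included, is one of at most $n^\beta$ symbols. Here $\beta\ge2$ is an arbitrary integer constant.

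\subsection{Notation}
The function $\log$ is to base $2$. We write $[k]=\{1,\dots,k\}$, and $\dist(u,v)$ for the distance in $G$. Throughout,
\begin{equation}\label{eq:Phi}
L=\log n,\qquad x=2+\frac{DL}{C},\qquad \Phi=\min\Big\{CD,\;C+\frac{DL}{\log x}\Big\}.
\end{equation}
Note that $\log x\ge1$. We assume that $n$ is sufficiently large.

\subsection{Model of Concurrent Algorithms}
An \emph{instance} consists of $G$ and $k$ \textsf{CONGEST} algorithms $\mathcal A_1,\dots,\mathcal A_k$ on $G$, which we call \emph{jobs}. Each job has its own inputs, and its random coins, if any, are regarded as part of these. When it is run alone, the job $\mathcal A_i$ has the \emph{communication pattern}
\[
P_i=\{(u,v,t): u\text{ sends a message to }v\text{ in round }t\},
\]
which may depend on the inputs. The instance has dilation at most $D$ if every job ends within $D$ rounds. It has congestion at most $C$ if
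\[
\sum_{i=1}^k\big|\{t:(u,v,t)\in P_i\}\big|\le C\qquad\text{for every ordered pair of neighbours }(u,v).
\]
Silence is not counted, although a job may draw conclusions from it. We assume that $k,C,D$ are positive integers bounded by $n^a$, for a constant $a\ge1$, and that the nodes know $n,k,C,D$. Constants in asymptotic notation may depend on $a$ and $\beta$.

\section{Definition and Characterization of the Optimal Completion Time}\label{sec:char}
Informally, running the jobs together means producing all of their outputs. For the lower bound we allow this to be done by any means.

\begin{definition}
A protocol \emph{solves} an instance if, on every input and with probability at least $2/3$, every node outputs for each $i$ what it would output if $\mathcal A_i$ were run alone. The protocol may depend on $G$ and on the jobs, and it may use shared coins.
\end{definition}

\begin{definition}
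The \emph{optimal completion time} $\Topt(C,D,n)$ is the least $T$ such that every $n$-node instance with congestion at most $C$ and dilation at most $D$ is solved by some $T$-round protocol of bandwidth $\beta$.
\end{definition}

\subsection{A Lower Bound on the Completion Time}
The main case is $10\le D\le\sqrt n$ and $C\le DL$. In this case put
\begin{equation}\label{eq:lbpar}
d=\lfloor D/2\rfloor-1,\qquad m=\max\Big\{1,\Big\lfloor\min\Big\{C,\frac{L}{9\log x}\Big\}\Big\rfloor\Big\},\qquad k=2dm,\qquad Q=n^{12}.
\end{equation}
We will arrange that any $m$ jobs compete for some link at every stage of their execution. The following lemma shows that $n$ nodes are enough for this.

\begin{framed}
\begin{lemma}\label{lem:cover}
There is a family $\mathcal S$ of subsets of $[k]$, each of size at most $C$, such that every $m$-element subset of $[k]$ is contained in a member of $\mathcal S$, and $(d+1)|\mathcal S|\le n-1$.
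\end{lemma}
\end{framed}
\begin{proof}
See Appendix~\ref{app:cover}.
\end{proof}

\paragraph{The instance.} The network is a star. It has a leaf $(t,S)$ for each $t\in\{0,\dots,d\}$ and $S\in\mathcal S$, and its remaining leaves are idle. The hub has no input. For each $i\in S$, the leaf $y=(t,S)$ holds a table $f_{y,i}:\mathbb Z_Q\to\mathbb Z_Q$. The tables define \emph{pointers} by
\begin{equation}\label{eq:pointers}
p_{i,0}=0,\qquad p_{i,t+1}=\sum_{S\in\mathcal S:\ i\in S}f_{(t,S),i}(p_{i,t})\pmod Q .
\end{equation}
The job $\mathcal A_i$ computes these pointers in order. In round $2t+1$ the hub sends $p_{i,t}$ to the leaves appearing in \eqref{eq:pointers}, and in round $2t+2$ they return their table entries. The hub outputs $p_{i,d+1}$. The messages have $O(\log n)$ bits, the dilation is $2(d+1)\le D$, and the congestion is at most $C$.

\paragraph{Measuring progress.} Choose all table entries independently and uniformly. Consider a protocol that solves the instance in $T$ rounds, where $1\le T\le DL$. By fixing its coins, we may assume that it is deterministic and is correct on at least $2/3$ of the inputs. Let $\Pi_s$ be the list of all messages sent by the leaves in rounds $1,\dots,s$. Since the hub has no input, a leaf's message in round $s+1$ is a function of $\Pi_s$ and its own input. The hub's output is a function of $\Pi_T$.

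A general protocol need not execute the steps of a job, so we measure progress by what the transcript reveals. Call a value $z\in\mathbb Z_Q$ \emph{likely} for $p_{i,t}$ given a transcript $\pi$ of length $s$ if
\[
\PP(p_{i,t}=z\mid\Pi_s=\pi)\ge n^{-6}.
\]
At most $n^6$ values are likely. Given a transcript that cannot occur, no value is likely. Let $\tau_{i,t}$ be the least $s\in\{0,\dots,T\}$ such that the true value of $p_{i,t}$ is likely given $\Pi_s$, and let $\tau_{i,t}=\infty$ if there is none. For $t\ge1$ the pointer $p_{i,t}$ is uniform on $\mathbb Z_Q$, and hence $\tau_{i,t}\ge1$.

The next lemma is the core of the argument. It says that in $w$ rounds a leaf can advance only $O(\beta w)$ of its jobs, whatever it has sent in advance.

\begin{framed}
\begin{lemma}\label{lem:window}
Let $y=(t,S)$ be a leaf, let $0\le s<T$, and let $w,q\ge1$ be integers with $4(q-1)\ge\beta(w-1)$. The probability that at least $q$ jobs $i\in S$ satisfy
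\[
\tau_{i,t}>s\qquad\text{and}\qquad\tau_{i,t+1}\le s+w
\]
is at most $4n^{-4}$.
\end{lemma}
\end{framed}
\begin{proof}
See Appendix~\ref{app:window}.
\end{proof}

We now show that a fast protocol would violate this limit at some leaf.

\begin{framed}
\begin{proposition}\label{prop:lower}
For $D\le\sqrt n$ we have $\Topt(C,D,n)\ge\Phi/(217\beta)$. The bound is witnessed by deterministic jobs on a star, with patterns that do not depend on the inputs.
\end{proposition}
\end{framed}
\begin{proof}
In the main case we claim that every protocol solving the above instance has
\begin{equation}\label{eq:claim}
T\ge\frac{dm}{3\beta}.
\end{equation}
A protocol with $T=0$ cannot be correct, and \eqref{eq:claim} is clear if $T>DL\ge dm$. So assume $1\le T\le DL$, and put $h=\lceil 2T/d\rceil$.

Apply Lemma~\ref{lem:window} to all leaves and all $s$, once with $(w,q)=(1,1)$ and once with $(w,q)=(2h,\beta h)$. The second pair is admissible because $\beta\ge2$. The total probability of these events is at most $8n^{-2}$. The probability that the hub's output for a given job is correct but not likely given $\Pi_T$ is at most $n^{-6}$, and there are $k\le n$ jobs. Hence there is an input on which none of the events occurs and $\tau_{i,d+1}\le T$ for every $i$. Fix this input.

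Suppose that $\tau_{i,t+1}\le T$ for some $t\in[d]$. Take $s=\tau_{i,t+1}-1$ and any leaf $(t,S)$ with $i\in S$. Since the event for $(w,q)=(1,1)$ does not occur, $\tau_{i,t}\le s$. Therefore
\[
1\le\tau_{i,1}<\tau_{i,2}<\dots<\tau_{i,d+1}\le T\qquad\text{for every }i.
\]
In particular $T>d$, and so $h\le3T/d$.

Call a pair $(i,t)\in[k]\times[d]$ \emph{fast} if $\tau_{i,t+1}-\tau_{i,t}\le h$. Since $T\le hd/2$, every job has at least $d/2$ fast pairs. Classify the fast pairs by $t$ and by $j=\lfloor(\tau_{i,t}-1)/h\rfloor$. There are at most $d^2$ classes, so some class $(t,j)$ contains at least $k/(2d)=m$ jobs. With $s=jh$, all of them satisfy $\tau_{i,t}>s$ and $\tau_{i,t+1}\le s+2h$. By Lemma~\ref{lem:cover}, some leaf $(t,S)$ serves $m$ of these jobs. Since the event for $(w,q)=(2h,\beta h)$ does not occur, $m<\beta h\le3\beta T/d$. This proves \eqref{eq:claim}.

We have $d\ge D/4$ and $m\ge\frac1{18}\min\{C,L/\log x\}$. Hence, in the main case,
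\begin{equation}\label{eq:lb1}
\Topt\ge\frac1{216\beta}\min\Big\{CD,\frac{DL}{\log x}\Big\}.
\end{equation}

For any $C$ and $D$, consider also the star in which one leaf holds $C$ independent uniform elements of $\mathbb Z_Q$, and the $i$-th job sends the $i$-th element to the hub. In $T$ rounds the hub succeeds with probability at most $n^{\beta T}/Q^C$. Thus $\Topt\ge C/\beta$.

If $D<10$ or $C>DL$, then $\Phi\le10C$ and this last bound suffices. Otherwise we combine it with \eqref{eq:lb1}, using $\Phi\le C+\min\{CD,DL/\log x\}$.
\end{proof}

Theorem~\ref{thm:final} below gives a scheduler that solves every instance in $O(\Phi)$ rounds. Together with Proposition~\ref{prop:lower}, it yields the following characterization.

\begin{framed}
\begin{theorem}\label{thm:main}
For $D\le\sqrt n$, the optimal completion time is
\[
\Topt(C,D,n)=\Theta\Big(\min\Big\{CD,\;C+\frac{D\log n}{\log\big(2+(D\log n)/C\big)}\Big\}\Big).
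\]
\end{theorem}
\end{framed}

\subsection{Three Illustrative Regimes}
Let $\log n\le D\le\sqrt n$. We evaluate the formula at three levels of congestion.

\paragraph{Case 1: $C=\Theta(D)$.} Here $\Topt=\Theta(D\log n/\log\log n)$. The lower bound of \cite{Gha} is tight, and the upper bound is not.

\paragraph{Case 2: $C=\Theta(D\log n/\log\log n)$.} Here $\Topt=\Theta(D\log n/\log\log\log n)$, which lies strictly between the two bounds of \cite{Gha}.

\paragraph{Case 3: $C=\Omega(D\log n)$.} Here $\Topt=\Theta(C)$. Our scheduler attains this with private coins, which was previously guaranteed only for $C=\Omega(D\log^2n)$.

\medskip
Among bounds that are linear in $C$ and $D$, the gap is therefore resolved in favour of the upper bound.

\begin{framed}
\begin{corollary}
The bound $\Topt(C,D,n)=O(C+Df(n))$ holds uniformly in $C$ and $D\le\sqrt n$ if and only if $f(n)=\Omega(\log n)$.
\end{corollary}
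\end{framed}
\begin{proof}
Sufficiency follows from $\Phi\le C+DL$. For necessity we may assume $f\ge1$, and we need only consider those $n$ for which $f\le L$. Take $D=\lfloor\sqrt n\rfloor$ and $C=\lceil Df\rceil$, and put $z=L/f$. Then $\Phi\ge DL/\log(2+z)$, while $C+Df=O(Df)$. By Theorem~\ref{thm:main}, $z/\log(2+z)=O(1)$, so $z=O(1)$.
\end{proof}

\section{A Round-Optimal Scheduling Policy}\label{sec:policy}
The classical approach gives each job one random starting time, known to all nodes. Without shared coins, agreeing on these times may take as many rounds as the diameter of the network. A node also cannot simply wait for its neighbours, because it cannot tell a late message from silence, and announcing silence would increase the congestion. In this section we show that approximate agreement between neighbours is enough.

\subsection{Smooth Delay Schedules}
We divide time into \emph{frames} of $O(\ell)$ rounds, long enough to carry $\ell$ job messages over each link in each direction. Every message is tagged with its job and its round.

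\begin{definition}
A \emph{delay profile} of range $R$ assigns a number $\delta_i(u)\in\{0,\dots,R\}$ to every job $i$ and node $u$. It is \emph{smooth} if $|\delta_i(u)-\delta_i(v)|\le1$ for every $i$ and every edge $\{u,v\}$. In the associated schedule, node $u$ executes round $t$ of $\mathcal A_i$ in frame $\delta_i(u)+2t$. The \emph{load} of $(u,v)$ in frame $\varphi$ is
\[
Z(u,v,\varphi)=\big|\{(i,t):(u,v,t)\in P_i,\ \delta_i(u)+2t=\varphi\}\big|.
\]
\end{definition}

Note that the load is defined through the patterns $P_i$, which do not depend on the scheduler.

\begin{framed}
\begin{lemma}\label{lem:faithful}
If the delay profile is smooth and every load is at most $\ell$, then the schedule reproduces the execution of every job in $R+2D$ frames.
\end{lemma}
\end{framed}
\begin{proof}
We use induction on the frames. A neighbour $v$ of $u$ executes round $t'<t$ of $\mathcal A_i$ in frame
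\[
\delta_i(v)+2t'\le\delta_i(u)+1+2(t-1)<\delta_i(u)+2t.
\]
So when $u$ executes round $t$, it has received all messages of the earlier rounds, and any missing message was never sent. Messages that arrive early are stored until they are due. Thus $u$ generates exactly the messages that it would send if $\mathcal A_i$ were run alone. These fit into the frame by the bound on the load.
\end{proof}

\subsection{The Scheduler $\mathsf S^*$}
It remains to sample a smooth profile in which each $\delta_i(u)$ is well spread out. Let $A\ge140$ be a sufficiently large constant, and put
\begin{equation}\label{eq:ubpar}
R=\Big\lceil\frac{D}{\log x}\Big\rceil,\qquad \ell=\Big\lceil A\Big(\frac CD+\frac{L}{\log x}\Big)\Big\rceil,\qquad M=\lceil AL\rceil .
\end{equation}
We use the following form of the clustering of \cite{MPX,MPVX}.

\begin{framed}
\begin{lemma}\label{lem:cluster}
With private coins, in $O(RL)$ rounds and with $O(1)$ bits per link per round, the nodes can be partitioned into clusters with the following properties.
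\begin{enumerate}
\item Each cluster has a spanning tree of depth $O(RL)$, rooted at a \emph{centre}, in which every other node knows its parent.
\item For each node $u$, with probability at least $3/8$ all nodes within distance $R$ of $u$ lie in the cluster of $u$.
\end{enumerate}
\end{lemma}
\end{framed}
\begin{proof}
See Appendix~\ref{app:cluster}.
\end{proof}

We take $M$ independent clusterings. Let $\partial_j$ be the set of nodes that have a neighbour in a different cluster of the $j$-th clustering, and let
\[
\rho_j(u)=\min\{R,\ \dist(u,\partial_j)\},
\]
where the distance to the empty set is infinite. Property~2 of Lemma~\ref{lem:cluster} gives $\PP(\rho_j(u)=R)\ge3/8$. Let $\nu$ be the distribution on $\{0,\dots,R\}$ defined by
\begin{equation}\label{eq:nu}
\PP_{\eta\sim\nu}(\eta\ge z)=\Big(1-\frac z{R+1}\Big)^{4/M},\qquad z=0,\dots,R+1.
\end{equation}
Every cluster proposes a delay for every job. A node adds to each proposal a penalty that grows towards the boundary of the cluster, and adopts the smallest result. The policy is given in Algorithm~\ref{alg:main}.

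\begin{algorithm}
\caption{The scheduler $\mathsf S^*$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $M$ independent clusterings by Lemma~\ref{lem:cluster}.
\STATE In each clustering, every centre draws a \emph{row} of $k$ independent samples from $\nu$ and shares it with its cluster. Let $\eta_{j,i}(u)$ be the $i$-th entry of the row that $u$ receives in clustering $j$.
\STATE Every node $u$ computes $\rho_1(u),\dots,\rho_M(u)$.
\STATE Every node $u$ sets, for each job $i$,
\begin{equation}\label{eq:delta}
\delta_i(u)=\min\Big\{R,\ \min_{j\in[M]}\big(\eta_{j,i}(u)+R-\rho_j(u)\big)\Big\}.
\end{equation}
\STATE Run the schedule of this delay profile, with frames of $\ell$ messages.
\end{algorithmic}
\end{algorithm}

A row is too long to be transmitted. In this section we treat step~2 as free, and we return to it in Section~\ref{sec:seeds}.

\begin{framed}
\begin{lemma}\label{lem:smooth}
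The delay profile \eqref{eq:delta} is smooth, whatever the clusterings and the rows.
\end{lemma}
\end{framed}
\begin{proof}
Fix $i$, $j$ and an edge $\{u,v\}$, and consider the term $\min\{R,\eta_{j,i}+R-\rho_j\}$ at $u$ and at $v$. If the two nodes lie in the same cluster, they have the same $\eta_{j,i}$, and their values of $\rho_j$ differ by at most $1$. Otherwise both belong to $\partial_j$, and both terms equal $R$. Taking the minimum over $j$ preserves the bound.
\end{proof}

Call the clusterings \emph{good} if every node $u$ has $\rho_j(u)=R$ for at least $M/4$ indices $j$. By Hoeffding's inequality,
\begin{equation}\label{eq:good}
\PP(\text{the clusterings are not good})\le ne^{-M/32}\le n^{1-A/32}.
\end{equation}
The distribution \eqref{eq:nu} is chosen so that the minimum in \eqref{eq:delta} has no large atom.

\begin{framed}
\begin{lemma}\label{lem:load}
Condition on any good clusterings. Then $\PP(\delta_i(u)=z)\le4/(R+1)$ for all $i,u,z$, and
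\[
\PP\big(Z(u,v,\varphi)>\ell\big)\le n^{-A/2}\qquad\text{for all }u,v,\varphi .
\]
\end{lemma}
\end{framed}
\begin{proof}
See Appendix~\ref{app:load}.
\end{proof}

There are at most $n^2$ ordered pairs of neighbours and $R+2D\le3D\le3n^a$ frames. Also $\log x=O(L)$, so that $D\ell=O(C+DL/\log x)$. Lemmas~\ref{lem:faithful}, \ref{lem:smooth} and \ref{lem:load}, together with \eqref{eq:good} and a union bound, now give the main result of this section.

\begin{framed}
\begin{theorem}\label{thm:ideal}
Step~5 of $\mathsf S^*$ takes $O(C+DL/\log x)$ rounds. It reproduces the execution of every job, except with probability at most $n^{1-A/32}+3n^{a+2-A/2}$.
\end{theorem}
\end{framed}

\section{Round-Optimal Scheduling with Short Seeds}\label{sec:seeds}
We now account for the pre-computation. Our aim is to run all $M=O(\log n)$ clusterings side by side, giving each of them $O(1)$ bits per link per round. For this, a row must be described by $O(\log n)$ bits.

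\paragraph{The codebook.} The loads depend on a row only through tests of a simple form, and a short list of rows can fool all such tests.

\begin{framed}
\begin{lemma}\label{lem:codebook}
There is a list of $n^{O(1)}$ rows in $\{0,\dots,R\}^k$ with the following property. For all sets $B_1,\dots,B_k\subseteq\{0,\dots,R\}$ and every integer $\theta$, the probability of the event
\[
\big|\{i:\eta_i\in B_i\}\big|\ge\theta
\]
changes by at most $n^{-A}$ when a row $\eta$ of independent samples from $\nu$ is replaced by a uniformly chosen row of the list.
\end{lemma}
\end{framed}
\begin{proof}
Only $\theta\in[k]$ matters, so there are at most $k2^{k(R+1)}$ tests. Draw $N=\lceil k(R+3)n^{2A}\rceil$ rows independently from $\nu^k$. By Hoeffding's inequality, a given test has error more than $n^{-A}$ with probability at most $2e^{-2k(R+3)}$. The sum over all tests is less than $1$.
\end{proof}

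Every node can find the lexicographically first such list of length $N$ without communication, since it depends only on $n,k,C,D$. Let $\mathsf S'$ be the scheduler $\mathsf S^*$ with step~2 changed as follows. Every centre draws a uniform index into the list, and sends this $O(L)$-bit \emph{seed} down its tree.

\paragraph{Analysis of $\mathsf S'$.} The profile is still smooth, by Lemma~\ref{lem:smooth}. The next lemma shows that the loads remain small and that the pre-computation is no longer the bottleneck.

\begin{framed}
\begin{lemma}\label{lem:setup}
The scheduler $\mathsf S'$ has the following properties.
\begin{enumerate}
\item Conditioned on any good clusterings, $\PP(Z(u,v,\varphi)>\ell)\le n^{-A/2}+Mn^{-A}$ for all $u,v,\varphi$.
\item If $C+DL/\log x\le CD$, then steps 1--4 take $O(C+DL/\log x)$ rounds.
\end{enumerate}
\end{lemma}
\end{framed}
\begin{proof}
See Appendix~\ref{app:setup}.
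\end{proof}

If instead $CD<C+DL/\log x$, we run all jobs in lockstep, with $D$ frames of $C$ messages each. This is deterministic and takes $O(CD)$ rounds. Otherwise we run $\mathsf S'$, and the union bound used for Theorem~\ref{thm:ideal} applies again. Choosing $A$ large enough, we obtain the following.

\begin{framed}
\begin{theorem}\label{thm:final}
For every constant $c$ there is a scheduler that reproduces the execution of all jobs, with probability at least $1-n^{-c}$, in a total of $O(\Phi)$ rounds. It uses only private coins, treats the jobs as black boxes, and needs no knowledge of the topology or of the communication patterns. This holds for all $k,C,D\le n^a$.
\end{theorem}
\end{framed}

The search for the codebook takes exponential local time, which the model permits. Appendix~\ref{app:explicit} gives a variant with polynomial local time. It takes $O(\Phi+L^2/\log x)$ rounds, which is again $O(\Phi)$ whenever $D\ge\log n$.

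\section{Conclusion}\label{sec:concl}
We have determined, up to a constant factor, the worst-case cost of running many distributed algorithms together. The lower bound holds for arbitrary protocols on a star, and it is matched by a black-box scheduler with private coins. Thus shared randomness, knowledge of the communication patterns and network coding improve the worst case by at most a constant factor. Our lower bound is stated for $D\le\sqrt n$ and uses a node of large degree. A natural next step is to find the optimal completion time in networks of bounded degree. It would also be useful to remove the assumption that the nodes know bounds on $C$ and $D$.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
If $m=1$, take the $k=2d$ singletons. Then $(d+1)|\mathcal S|\le D^2/2\le n-1$.

Suppose that $m\ge2$, so that $m\le C$ and $m\le L/(9\log x)$. Let $b=\lfloor C/m\rfloor\ge C/(2m)$, and split $[k]$ into $K=\lceil k/b\rceil$ blocks of size at most $b$. If $K\le m$, then $k\le C$ and we take $\mathcal S=\{[k]\}$. Otherwise let $\mathcal S$ consist of all unions of $m$ blocks. Each union has at most $C$ elements, and every $m$-element set lies in one of them. Moreover,
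\[
\frac Km\le\frac{2k}{C}+1\le\frac{2Dm}{C}+1\le x .
\]
Since $x\ge2$, it follows that
\[
|\mathcal S|\le\binom Km\le(ex)^m\le x^{3m}\le n^{1/3}.
\]
Hence $(d+1)|\mathcal S|\le n^{5/6}\le n-1$. \qed

\subsection{Proof of Lemma~\ref{lem:window}}\label{app:window}
Put $r=\lceil(\beta T+4)L\rceil$. Since $C,T\le DL\le\sqrt n\,L$, each of $C$, $T+1$ and $r$ is at most $n$ for large $n$.

Let $f=(f_i)_{i\in S}$ be the input of $y=(t,S)$, and let $g$ consist of all other inputs. The pointer $p_{i,t}$ depends only on the leaves $(t',S')$ with $t'<t$, so it is a function $p_i(g)$ of $g$. For $i\in S$, equation \eqref{eq:pointers} therefore has the form
\[
p_{i,t+1}=f_i(p_i(g))+\sigma_i(g),
\]
where $\sigma_i(g)$ is the contribution of the other leaves.

\paragraph{Step 1: Conditioning on the past.}
Let $\zeta$ consist of the transcript $\pi=\Pi_s$ and the message of $y$ in round $s+1$. Each leaf's message is determined by its own input and the preceding transcript. Hence the inputs that produce $\pi$ form a product set $F_\pi\times G_\pi$, and those that produce $\zeta$ form a product set $F_\zeta\times G_\pi$.

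For fixed $g$, the value of $\zeta$ is determined by the first $s+1\le T$ messages of $y$. So the sets $F_\zeta$ that occur with this $g$ partition the inputs of $y$ into at most $n^{\beta T}$ classes. It follows that, except with probability $n^{-4}$, the set $F_\zeta$ contains at least a fraction
\begin{equation}\label{eq:dense}
n^{-\beta T-4}\ge2^{-r}
\end{equation}
of all inputs of $y$. Fix such a $\zeta$ and condition on it. Now $f$ and $g$ are independent and uniform on $F_\zeta$ and $G_\pi$. In particular, the law of $p_i(g)$ is the conditional law of $p_{i,t}$ given $\Pi_s=\pi$. It suffices to show that the event of the lemma has conditional probability at most $3n^{-4}$.

\paragraph{Step 2: A short list of guesses.}
For $g\in G_\pi$, let $U(g)$ be the set of $i\in S$ such that $p_i(g)$ is not likely for $p_{i,t}$ given $\pi$. The \emph{cells} of $g$ are the table positions $(i,p_i(g))$ with $i\in U(g)$. A \emph{guess} consists of a set $I\subseteq U(g)$ of size $q$ and values $(v_i)_{i\in I}$ in $\mathbb Z_Q$. The input $f$ \emph{satisfies} the guess if $f_i(p_i(g))=v_i$ for all $i\in I$.

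Let $s'=\min\{s+w,T\}$. Given $\zeta$ and $g$, any choice of messages for $y$ in rounds $s+2,\dots,s'$ determines a transcript of length $s'$. There are at most $n^{\beta(w-1)}$ such transcripts. Let $\Lambda(g)$ be the set of guesses for which one of these transcripts has the following property: for every $i\in I$, the value $v_i+\sigma_i(g)$ is likely for $p_{i,t+1}$ given some prefix of the transcript.

Say that $f$ \emph{hits} $g$ if it satisfies some guess in $\Lambda(g)$. If the event of the lemma occurs, then $f$ hits $g$. Indeed, $\tau_{i,t}>s$ implies $i\in U(g)$, and we may take the actual transcript and the actual table entries.

For each transcript there are at most $C^q$ choices of $I$, and at most $(T+1)n^6$ choices of each $v_i$. Hence
\begin{equation}\label{eq:list}
\frac{|\Lambda(g)|}{Q^q}\le n^{\beta(w-1)}\Big(\frac{C(T+1)n^6}{n^{12}}\Big)^q\le n^{\beta(w-1)-4q}\le n^{-4}.
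\end{equation}

\paragraph{Step 3: Repetition.}
The list is short, but $f$ is not uniform on all tables. We remove this bias by repeating the experiment with the same $f$. Let $\varepsilon(f)$ be the probability that $f$ hits a uniform $g\in G_\pi$. Draw $g_1,\dots,g_r$ independently and uniformly from $G_\pi$. Call $g_j$ \emph{fresh} if it shares no cell with any of $g_1,\dots,g_{j-1}$. Let $\mathcal E$ be the event that every $g_j$ is fresh and is hit by $f$.

The earlier samples have at most $Cr$ cells in total. Each such cell $(i,z)$ has a value $z$ that is not likely, so $\PP(p_i(g_j)=z)<n^{-6}$. Thus, given the earlier samples, $g_j$ fails to be fresh with probability at most $Crn^{-6}\le n^{-4}$. For every fixed $f$ this gives
\begin{equation}\label{eq:rep1}
\PP(\mathcal E\mid f)\ge\big((\varepsilon(f)-n^{-4})^+\big)^r .
\end{equation}

On the other hand, fix samples $g_1,\dots,g_r$ that are all fresh. Whether $f$ hits $g_j$ depends only on the cells of $g_j$, and these sets of cells are disjoint. If $f$ were uniform on all tables, the $r$ events would be independent, and by \eqref{eq:list} each would have probability at most $n^{-4}$. By \eqref{eq:dense}, restricting $f$ to $F_\zeta$ increases any probability by a factor of at most $2^r$. Therefore
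\begin{equation}\label{eq:rep2}
\PP(\mathcal E)\le(2n^{-4})^r .
\end{equation}
From \eqref{eq:rep1}, \eqref{eq:rep2} and Jensen's inequality we get $\EE(\varepsilon(f)-n^{-4})^+\le2n^{-4}$. Hence $\EE\,\varepsilon(f)\le3n^{-4}$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:cluster}}\label{app:cluster}
Let $H=3R\lceil L+3\rceil$. Every node $v$ draws an independent integer $\gamma_v\ge0$ with $\PP(\gamma_v\ge j)=2^{-j/(3R)}$, and sets $\hat\gamma_v=\min\{\gamma_v,H\}$. The clusters grow in steps $0,\dots,H$. A node that enters a cluster signals its neighbours with one bit. At the next step, each such neighbour that is still free joins the cluster of one of the nodes that signalled it, and takes that node as its parent. A node $v$ that is still free at step $H-\hat\gamma_v$ becomes a centre. All nodes are clustered by step $H$, so the trees have depth at most $H=O(RL)$.

Following a shortest path from any node $v$, we see that $u$ is clustered no later than step $H-\hat\gamma_v+\dist(u,v)$. Following parents from $u$ to its centre $v$, we see that it is clustered no earlier than this step. Hence the centre of $u$ maximizes $\hat\gamma_v-\dist(u,v)$ over all $v$. If the maximum exceeds every other value by at least $2R+1$, then every node within distance $R$ of $u$ has the same unique maximizer, and so lies in the cluster of $u$.

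We estimate the probability of such a gap for the untruncated values $X_v=\gamma_v-\dist(u,v)$. Put $Y_v=\max_{v'\ne v}X_{v'}$, which is independent of $X_v$. For every integer $z$ we have
\[
\PP(\gamma_v\ge z+2R+1)\ge2^{-(2R+1)/(3R)}\,\PP(\gamma_v\ge z)\ge\tfrac12\,\PP(\gamma_v\ge z).
\]
The events $\{X_v\ge Y_v+2R+1\}$ are disjoint, while at least one of the events $\{X_v\ge Y_v\}$ always occurs. So the gap occurs with probability
\[
\sum_v\PP(X_v\ge Y_v+2R+1)\ge\frac12\sum_v\PP(X_v\ge Y_v)\ge\frac12 .
\]
Some value is truncated with probability at most $n2^{-H/(3R)}\le1/8$. This leaves probability at least $3/8$. \qed

\subsection{Proof of Lemma~\ref{lem:load}}\label{app:load}
Fix $u$, and write $b_j=R-\rho_j(u)\ge0$. At least $M/4$ of the $b_j$ are zero. The $M$ rows received by $u$ come from different clusterings, so all their entries are independent samples from $\nu$.

\paragraph{The distribution of a delay.}
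Write $\delta=\delta_i(u)$ and let $\eta\sim\nu$. For $0\le z\le R$, keeping only the factors with $b_j=0$,
\begin{equation}\label{eq:tail}
\PP(\delta\ge z)=\prod_{j=1}^M\PP(\eta\ge z-b_j)\le\frac{R+1-z}{R+1}.
\end{equation}
This proves the claim for $z=R$. The ratio $\psi(z)=\PP(\eta\ge z+1)/\PP(\eta\ge z)$ equals $1$ for $z<0$, and equals $\big(1-\frac1{R+1-z}\big)^{4/M}$ for $0\le z\le R$. It is therefore non-increasing. For $0\le z<R$ it follows that
\[
\frac{\PP(\delta\ge z+1)}{\PP(\delta\ge z)}=\prod_{j=1}^M\psi(z-b_j)\ge\psi(z)^M\ge1-\frac4{R+1-z}.
\]
Together with \eqref{eq:tail}, this gives $\PP(\delta=z)\le4/(R+1)$.

\paragraph{The load.}
Fix $v$ and $\varphi$, and let $W_i=\{\varphi-2t:(u,v,t)\in P_i\}$. Then $\sum_i|W_i|\le C$, and
\begin{equation}\label{eq:Z}
Z=Z(u,v,\varphi)=\sum_{i=1}^k\mathbf 1\{\delta_i(u)\in W_i\}
\end{equation}
is a sum of independent indicators. Its mean is at most $4C/(R+1)$. To leave room for Appendix~\ref{app:explicit}, we use only the weaker bound
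\[
\EE Z\le\mu:=\frac{5C\log x}{D}.
\]
Let $\kappa=\lceil AL/\log x\rceil$, so that $\kappa\le\ell$. By Markov's inequality for $\binom Z\kappa$,
\begin{equation}\label{eq:moment}
\PP(Z>\ell)\le\frac{\EE\binom Z\kappa}{\binom\ell\kappa}\le\frac{\mu^\kappa/\kappa!}{(\ell/\kappa)^\kappa}\le\Big(\frac{e\mu}{\ell}\Big)^\kappa .
\end{equation}
Since $DL/C=x-2$ and $\log x\ge1$, we have
\[
\ell\ge\frac{AC}{D}\Big(1+\frac{x-2}{\log x}\Big)\ge\frac{AC}{D}\cdot\frac{x}{2\log x}.
\]
Using $(\log x)^2\le5\sqrt x$ and $A\ge140$, we obtain
\[
\frac{\ell}{e\mu}\ge\frac{Ax}{10e(\log x)^2}\ge\frac{A\sqrt x}{50e}\ge\sqrt x .
\]
So the right side of \eqref{eq:moment} is at most $x^{-\kappa/2}\le n^{-A/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:setup}}\label{app:setup}
\paragraph{Part 1.}
Fix good clusterings and $u,v,\varphi$. By \eqref{eq:Z}, the load is a function of the $M$ independent rows received by $u$. Replace these rows, one at a time, by rows drawn from the codebook. When all rows but the $j$-th are fixed, $\delta_i(u)$ is a function of the $i$-th entry of the $j$-th row. Hence the event $\{Z>\ell\}$ is a test of the form in Lemma~\ref{lem:codebook}. Each replacement changes its probability by at most $n^{-A}$, and the claim follows from Lemma~\ref{lem:load}.

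\paragraph{Part 2.}
For a single clustering, we perform the following tasks with $O(1)$ bits per link per round.
\begin{enumerate}
\item The clusters are grown in $O(RL)$ rounds.
\item Each centre sends its identifier and its seed down its tree, one bit per round. Every node repeats to its neighbours the bits that it receives from its parent. This takes $O(RL+L)$ rounds.
\item Neighbours compare the identifiers of their centres in $O(L)$ rounds. Every node then knows whether it belongs to $\partial_j$.
\item A one-bit flood from $\partial_j$ for $R$ rounds gives every node $u$ the value $\rho_j(u)$.
\end{enumerate}
The $M=O(L)$ clusterings together need $O(L)$ bits per link per round, in fixed positions of the message. They can therefore run simultaneously. Step~4 of Algorithm~\ref{alg:main} is local, so the total is
\[
O(RL)=O\Big(\frac{DL}{\log x}+L\Big)\quad\text{rounds}.
\]

It remains to absorb the term $L$. This is immediate if $L\le4C$. Otherwise let $z=L/C>4$. The hypothesis $DL/\log x\le CD$ says that $z\le\log x=\log(2+Dz)$. Thus $D\ge(2^z-2)/z\ge z/2$, and $x\le2+2D^2\le4^D$. Hence $DL/\log x\ge L/2$. \qed

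\subsection{A Variant with Polynomial Local Computation}\label{app:explicit}
The bound \eqref{eq:moment} uses only $\kappa$-wise independence of the delays $\delta_i(u)$ across the jobs $i$. Let each centre draw a uniform polynomial of degree less than $\kappa$ over a finite field of size $n^{O(1)}$, and evaluate it at $k$ distinct points. Map each value to $\{0,\dots,R\}$ so that its law is within total variation distance $1/(M(R+1))$ of $\nu$. This is possible when the field is polynomially large. Use the resulting sequence as the row.

The rows of different clusterings are independent. So, given good clusterings, the delays at a node are $\kappa$-wise independent, and each takes any given value with probability at most $5/(R+1)$. The proof of the load bound in Lemma~\ref{lem:load} applies unchanged. A seed now has $O(\kappa L)=O(L^2/\log x)$ bits, which adds as many rounds to the pre-computation. As before, we use this scheduler only when $\Phi=C+DL/\log x$, and run the jobs in lockstep otherwise. The total is $O(\Phi+L^2/\log x)$ rounds in general, and $O(\Phi)$ rounds when $D\ge L$.

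\end{document}
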